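\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,a4wide}
\newtheorem{pro}{Proposition}[section]
\newtheorem{teo}[pro]{Theorem}
\newtheorem{lema}[pro]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[pro]{Remark}
\numberwithin{equation}{section}
\def\V{\mathcal V}\def\H{\mathcal H}\def\T{\mathcal T}\def\K{\mathcal K}
\def\C{\mathbb C}\def\A{\mathbb A}\def\B{\mathbb B}\def\TT{\mathbb T}
\def\CP{\mathbb{CP}}\def\CH{\mathbb{CH}}\def\R{\mathsf R}
\def\x{\mathbf x}\def\y{\mathbf y}\def\e{\mathbf e}
\def\ep{\epsilon}\def\del{\partial}\def\ddb{i\partial\bar\partial}
\def\la{\langle}\def\ra{\rangle}
\DeclareMathOperator{\Ric}{Ric}\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title{Twistor and Killing spinors in K\"ahler geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
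\begin{abstract}
We determine the structure of all K\"ahler manifolds carrying a K\"ahlerian twistor spinor, both locally and in the compact case, with no assumption on the scalar curvature. We also classify the complete K\"ahler manifolds with imaginary K\"ahlerian Killing spinors. Both results produce new examples: compact manifolds of non-constant scalar curvature, and ball bundles over negative K\"ahler-Einstein manifolds.
\end{abstract}
\maketitle

\section{Introduction}
Let $(M^{2m},g,J)$ be a connected K\"ahler spin manifold. Its spinor bundle is the direct sum of the bundles $\Sigma^p=\Lambda^{p,0}M\otimes K_M^{-1/2}$. This paper deals with the solutions $\phi\in\Gamma(\Sigma^p)$ of
\begin{equation}\label{tw}
\nabla_X\phi=\iota_X\tau,\qquad \nabla_{\bar X}\phi=\ep_X\sigma\qquad (X\in T^{1,0}M).
\end{equation}
Here $\iota_X$ is contraction and $\ep_X$ is its adjoint. The spinors $\tau\in\Sigma^{p+1}$ and $\sigma\in\Sigma^{p-1}$ are multiples of the two components of the Dirac operator applied to $\phi$. Solutions are called \emph{K\"ahlerian twistor spinors}, or twistor spinors for short, and \emph{holomorphic} if $\sigma=0$. The antilinear Hodge star $\Sigma^p\to\Sigma^{m-p}$, which we call conjugation, preserves \eqref{tw} and exchanges the roles of $\tau$ and $\sigma$. For $p=0$ the equation only says that $\phi$ is a holomorphic section. We therefore assume throughout that $0<p<m$.

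\subsection{Motivation}
A non-flat irreducible K\"ahler manifold is a poor setting for the Riemannian twistor and Killing spinor equations, and \eqref{tw} is their substitute. Its holomorphic solutions go back to Kirchberg \cite{Kir} and Hijazi \cite{Hij}, and govern the equality case in the eigenvalue estimates for the Dirac operator. Pilca \cite{Pil} introduced the general equation and described the compact manifolds admitting solutions \emph{when the scalar curvature is constant}. To our knowledge it was not known whether that hypothesis is automatic.

A \emph{K\"ahlerian Killing spinor} is a holomorphic solution with $\nabla_{\bar X}\tau=-c\,\ep_X\phi$ for a constant $c\ne0$. Then $m=2p+1$ and $\Ric=(m+1)c$ \cite{Kir}. It is called real if $c>0$ and imaginary if $c<0$. Moroianu \cite{Mor} proved that a compact manifold with real K\"ahlerian Killing spinors is $\CP^m$ or, for $m\equiv3$ mod $4$, the twistor space of a positive quaternion-K\"ahler manifold. In the imaginary case Ginoux and Semmelmann \cite{GS} constructed doubly warped products and characterised them under additional hypotheses. The K\"ahler counterpart of Baum's classification \cite{Baum} has remained open.

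Nagy and Semmelmann \cite{NS} completed the classification of conformal Killing forms on compact K\"ahler manifolds with $m\geq3$, using a foliation attached to a Hermitian Killing form. They proposed applying such foliations to imaginary K\"ahlerian Killing spinors \cite[Remark 1.4]{NS}. We settle that problem and treat \eqref{tw} in all degrees.

\subsection{Main results}
We need two standard constructions. First, let $B$ be K\"ahler of complex dimension $d$, and let $\theta$ be a connection in a local circle bundle over $B$ with $d\theta=\omega_B$. Let $F$ be K\"ahler with a Killing potential $z>0$, possibly constant. We write $\pi:B\ltimes F\to B$ for the associated bundle with K\"ahler form $\omega_F+d(z\theta)$. The relevant fibres solve the Monge-Amp\`ere type equation
\begin{equation}\label{MA}
\rho_F=-(q+1)\,\ddb\log z,\qquad \Delta\log z=q\Big(|\del\log z|^2-\frac cz\Big),\qquad q=2p+1-d,
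\end{equation}
where $\rho_F$ is the Ricci form and $c\in\mathbb R$.

Second, let $(S,\theta)$ be the local Sasaki manifold over $M$ and $h>0$ a Killing potential. Then $\theta/h$ is again Sasakian. Its transverse K\"ahler metric is the \emph{twist} of $g$ by $h$ \cite{AC}, and $g$ is in turn a twist of it.

\begin{teo}\label{main1}
Let $\phi\in\Gamma(\Sigma^p)$ be a non-zero twistor spinor. Then one of the following holds.
\begin{itemize}
\item[(i)] $g$ is Ricci flat. Locally $M=N\times C$, where $C$ is a K\"ahler cone with Euler field $\xi$, and $\phi=\iota_\xi\tau+\ep_\xi\sigma+\phi_0$. The spinors $\tau,\sigma,\phi_0$ are parallel, and $\iota_X\tau=0$, $\ep_X\sigma=0$ for $X$ tangent to $N$.
\item[(ii)] Up to conjugation $\phi$ is holomorphic. On a dense open set $M$ is locally $B\ltimes F$, where $\Ric_B=(d+1)c$ and $F$ solves \eqref{MA}. The spinor is the pull-back of a parallel section of the bundle $\Lambda^{p+1}\T_B$ defined in section \ref{cone}.
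\item[(iii)] $m=2p$. On a dense open set $g$ is locally a twist of a Ricci flat metric, or of a product $B_+\times B_-$ with $\Ric_{B_\pm}=\pm(\dim_\C B_\pm+1)$. The spinor is given by a parallel form on the CR tractor bundle.
\end{itemize}
Conversely all data as in \textup{(i)} and \textup{(ii)}, and all Reeb invariant parallel tractor $(p+1)$-forms in \textup{(iii)}, define twistor spinors.
\end{teo}

\begin{teo}\label{main2}
A complete simply connected K\"ahler manifold of complex dimension $m=2p+1\ge3$ carries a non-zero imaginary K\"ahlerian Killing spinor, normalised by $c=-1$, if and only if it is one of the following.
\begin{itemize}
\item[(i)] The ball bundle $\{v\in\ell^{\oplus k}:|v|<1\}$ with $k\ge p+1$ and
$$\omega=\omega_N-\ddb\log(1-|v|^2).$$
Here $N$ is a complete K\"ahler manifold of complex dimension $n=m-k\ge0$ with $\Ric_N=-(n+1)$, and $\ell\to N$ is a Hermitian holomorphic line bundle of curvature $-\omega_N$.
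\item[(ii)] $\mathbb R\times S$ with $\omega=d(e^t\theta)$ and $g=\frac12dt^2+2e^{2t}\theta^2+e^tg^T$. Here $(S,\theta,g^T)$ is a complete, transversally Ricci flat Sasaki manifold with a non-zero transversally parallel $(p,0)$-form.
\end{itemize}
\end{teo}
Family (ii) is that of \cite{GS}, and (i) with $n=0$ is $\CH^m$. In (i) no holonomy reduction is required of $N$. This gives new examples in every odd dimension $m\ge5$.

\begin{teo}\label{main3}
Let $M$ be compact and let $\phi\in\Gamma(\Sigma^p)$ be a non-parallel twistor spinor. Then $m\ne2p$. After conjugation we may assume $2p<m$. Then $\phi$ is holomorphic and the universal cover of $M$ is one of the following.
\begin{itemize}
\item[(i)] The product of a Ricci flat manifold with $\CP^{2p+1}$, or with a twistor space of complex dimension $2p+1$ as above.
\item[(ii)] The manifold obtained from $\CP^d\ltimes F$, $p\le d\le2p$, by collapsing $\CP^d\times Z$ to $Z$. Here $F$ carries an effective circle action whose moment map $z\ge0$ vanishes along a divisor $Z$, and $F$ solves \eqref{MA} with $c=1$.
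\end{itemize}
Conversely every $F$ as in \textup{(ii)} gives a smooth K\"ahler manifold. On its universal cover each element of $\Lambda^{p+1}\C^{d+1}$ defines a twistor spinor.
\end{teo}
Thus the compact problem reduces to the scalar equation \eqref{MA}. We do not list all of its compact solutions.

\subsection{Outline of proofs}
The key step is algebraic: for $m\ne2p$ a twistor spinor is pointwise an eigenvector of the Ricci tensor (Lemma \ref{key}). It follows that $g$ is Ricci flat or that $\phi$ is holomorphic up to conjugation. In the latter case $\phi$ is a Hermitian Killing form with values in $K_M^{-1/2}$. Following the strategy of \cite{NS}, we show that its characteristic foliation, which may now have any rank, is totally geodesic and homothetic.

For Theorem \ref{main2}, and for the middle degree, the spinor is parallel in a bundle of Lorentzian Hermitian signature, which its square splits. Passing to such a bundle is the cone method of \cite{Baer,Mor,MR}. Reading off Einstein metrics from its parallel subbundles is in the spirit of \cite{CGH}.

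\subsection{Further results}
Section \ref{ex} shows that Pilca's hypothesis is not automatic.
\begin{teo}\label{main4}
For all $p\ge1$ and $m\ge2p+3$ there is a compact simply connected K\"ahler spin manifold of complex dimension $m$ and non-constant scalar curvature with a non-zero twistor spinor in $\Sigma^p$.
\end{teo}
\begin{rema}
For $p=d=m-1$, equation \eqref{MA} is solved by $|\del z|^2=cz+Cz^{m+1}$. These are the momentum profiles of \cite[Theorem 1.1]{NS}. The Calabi type metrics found there therefore also carry twistor spinors.
\end{rema}

\section{Preliminaries}
\subsection{Conventions}
The letters $X,Y$ denote $(1,0)$-vectors. We put $\la X,Y\ra=g(X,\bar Y)$, $X^\flat=\la\cdot,X\ra$ and $\ep_X=X^\flat\wedge$. Indices refer to a unitary frame $e_a$, and $\omega=i\sum e^a\wedge\bar e^a$. We write $s$ for half the scalar curvature, $\Hess u$ for the Hermitian endomorphism $(\nabla_a\nabla_{\bar b}u)$, and $\Delta=\tr\Hess$. The Fubini-Study metric has curvature $R_0(X,\bar Y)=\la X,Y\ra+\la\cdot,Y\ra X$.

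A \emph{Killing potential} is a real function with $\nabla^{1,0}\del u=0$. It satisfies $\del\Delta u=-\del u\circ\Ric$. Killing potentials are the parallel sections of Kostant's connection on $\mathbb R\oplus TM\oplus\mathfrak u(TM)$, so the next lemma applies to them.

\begin{lema}\label{ext}
Let $A\subset M$ be a proper analytic subset. In a vector bundle with connection over $M$, a germ of parallel section which can be continued along all paths in $M\setminus A$ extends to the universal cover $\tilde M$.
\end{lema}
\begin{proof}
The curvature annihilates the parallel transport of the germ along every path avoiding $A$. By approximation this holds along every path. Now apply the Ambrose-Singer theorem.
\end{proof}

\subsection{Prolongation}
Put $p'=m-p$ and $\R=\sum\ep_{\Ric e_a}\iota_a$. On spinors,
\begin{equation}\label{curv}
R_{a\bar b}=[\nabla_a,\nabla_{\bar b}]=-\sum R_{a\bar bc\bar d}\,\ep_c\iota_d+\tfrac12\Ric_{a\bar b}.
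\end{equation}
The K\"ahler symmetries give
\begin{equation}\label{contr}
\sum_a\ep_aR_{a\bar b}=\tfrac12\ep_{\Ric e_b},\qquad\sum_b\iota_bR_{a\bar b}=-\tfrac12\iota_{\Ric e_a}.
\end{equation}
The following is a version of Pilca's twistor connection \cite{Pil}.

\begin{pro}\label{prol}
Let $\phi$ solve \eqref{tw}. Put $\mu=\sum\ep_a\nabla_a\sigma$ and $\nu=\sum\iota_a\nabla_{\bar a}\tau$. Then $\nabla_X\tau=0$, $\nabla_{\bar X}\sigma=0$, and
\begin{gather}
(p+1)\nabla_{\bar X}\tau=-\tfrac12\ep_{\Ric X}\phi-\ep_X\mu,\qquad(p'+1)\nabla_X\sigma=-\tfrac12\iota_{\Ric X}\phi-\iota_X\nu,\label{p1}\\
(p'+1)\mu+p\nu=-\tfrac12\R\phi,\qquad p'\mu+(p+1)\nu=-\tfrac12(s-\R)\phi,\label{p2}\\
\nabla_{\bar X}\mu=-\tfrac12\ep_{\Ric X}\sigma,\qquad\nabla_X\nu=-\tfrac12\iota_{\Ric X}\tau.\label{p3}
\end{gather}
\end{pro}
\begin{proof}
As $[\nabla_a,\nabla_b]=0$, we have $\iota_b\nabla_a\tau=\iota_a\nabla_b\tau$. Also $\del\tau=0$, because $\del\phi=(p+1)\tau$. Applying $\ep_b$ and summing gives $p\nabla_a\tau=0$. The statement for $\sigma$ follows by conjugation. Next,
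\begin{equation}\label{mixed}
R_{a\bar b}\phi=\ep_b\nabla_a\sigma-\iota_a\nabla_{\bar b}\tau.
\end{equation}
Contracting with $\ep_a$, respectively $\iota_b$, gives \eqref{p1}. A further contraction gives \eqref{p2}. Finally $\nabla_{\bar b}\mu=-\sum\ep_aR_{a\bar b}\sigma$ and $\nabla_a\nu=\sum\iota_bR_{a\bar b}\tau$, which is \eqref{p3}.
\end{proof}
Solving \eqref{p2} yields
\begin{equation}\label{munu}
\mu=\frac{ps-(2p+1)\R}{2(m+1)}\,\phi,\qquad\nu=\frac{(2p'+1)\R-(p'+1)s}{2(m+1)}\,\phi.
\end{equation}
So $(\sigma,\phi,\tau)$ is parallel for a linear connection. In particular each of $\phi,\sigma,\tau$ either vanishes identically or is non-zero on a dense open set; for $\sigma$ and $\tau$ this is because they are holomorphic, respectively antiholomorphic. We also record
\begin{equation}\label{lap}
\Delta|\phi|^2=(p+1)|\tau|^2+(p'+1)|\sigma|^2+\la\mu+\nu,\phi\ra.
\end{equation}

\subsection{The conification}\label{cone}
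Let $B$ have complex dimension $d$ and $\Ric_B=(d+1)c$. Let $\ell$ be a local line bundle of curvature $c\,\omega_B$. On $\T_B=\ell\otimes(\C\e\oplus\Lambda^{1,0}B)$ we modify the Levi-Civita connection $\nabla^g$ by
$$\nabla_X\e=0,\qquad\nabla_{\bar X}\e=cX^\flat,\qquad\nabla_X\vartheta=\nabla^g_X\vartheta-\vartheta(X)\e,\qquad\nabla_{\bar X}\vartheta=\nabla^g_{\bar X}\vartheta,$$
for $\vartheta\in\Lambda^{1,0}B$. This connection preserves the Hermitian form with $\la\e,\e\ra=c$. Its curvature kills $\e$ and acts on $\Lambda^{1,0}B$ as the K\"ahler curvature tensor $\K_B=R^B-cR_0$.

Let $\phi$ be a holomorphic $p$-form with values in $\ell^{p+1}$ such that $\nabla_X\phi=\iota_X\tau$. The proof of Proposition \ref{prol} gives $\nabla_X\tau=0$ and $\nabla_{\bar X}\tau=-c\,\ep_X\phi$. Hence \emph{these forms correspond exactly to the parallel sections $\e\wedge\phi+\tau$ of $\Lambda^{p+1}\T_B$}.

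A Hermitian space is called Lorentzian if it is non-degenerate with exactly one negative direction. We write $v\lrcorner$ for contraction by means of the Hermitian form.

\begin{lema}\label{square}
Let $W$ be Lorentzian and $U$ positive definite. Let $0\ne\Psi\in\Lambda^jW\otimes U$ with $0<j<\dim W$. Then the self-adjoint endomorphism $\A_\Psi$ of $W$ defined by $\la\A_\Psi v,v\ra=\la v\lrcorner\Psi,v\lrcorner\Psi\ra$ is not scalar.
\end{lema}
\begin{proof}
For null $v$ the form $v\lrcorner\Psi$ lies in the semi-definite space $\Lambda^{j-1}v^\perp\otimes U$. It has zero length only if $v\wedge(v\lrcorner\Psi)=0$. The operators $v\wedge v\lrcorner$, with $v$ null, span $\mathfrak{sl}(W)$, and $\mathfrak{sl}(W)$ has no invariants in $\Lambda^jW$.
\end{proof}

\section{Integrability conditions}
\begin{lema}\label{key}
If $m\ne2p$, then $\R\phi\in\mathbb R\phi$ at every point.
\end{lema}
\begin{proof}
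We work in $\mathrm{End}\,\Sigma^p$. Put $\Pi=\phi\phi^*$, $\Gamma=[\R,\Pi]$ and $\mathsf C(T)=\sum\ep_b\iota_aT\ep_a\iota_b$. We compute $\mathcal X=\sum R_{a\bar b}\,\Pi\,\ep_a\iota_b$ modulo Hermitian endomorphisms in two ways. By \eqref{curv} and the pair symmetry, $\mathcal X\equiv\frac12\Pi\R$. By \eqref{mixed} and \eqref{p1},
$$\mathcal X\equiv-\frac1{p'+1}\mathsf C(\nu\phi^*)+\frac1{p+1}\Big(\tfrac12\Pi\R+(p-\mathsf C)(\mu\phi^*)\Big).$$
Insert \eqref{munu} and subtract adjoints. This gives
$$(m+1)\Gamma=\Big(\frac{2p'+1}{p'+1}-\frac{2p+1}{p+1}\Big)\mathsf C\Gamma+\frac{m+1+p(2p+1)}{p+1}\,\Gamma,$$
that is $(p'-p)\big(\mathsf C-p(p'+1)\big)\Gamma=0$. On the other hand
$$\sum\big[\ep_b\iota_a,[\ep_a\iota_b,\Gamma]\big]=2\big(p(p'+1)-\mathsf C\big)\Gamma.$$
Pairing with $\Gamma$ shows that $\Gamma$ commutes with every $\ep_a\iota_b$. So $\Gamma$ is scalar. Being trace-free, it vanishes.
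\end{proof}

\begin{pro}\label{red}
If $m\ne2p$, and neither $\tau$ nor $\sigma$ vanishes identically, then $g$ is Ricci flat.
\end{pro}
\begin{proof}
We work on the dense open set where $\phi,\tau,\sigma$ are non-zero. By Lemma \ref{key}, $\mu=-\frac a2\phi$ and $\nu=-\frac b2\phi$ for real functions $a,b$. Put $Q_+=\Ric-a$ and $Q_-=\Ric-b$. Then \eqref{p3} reads
\begin{equation}\label{Q}
\ep_{Q_+X}\sigma=(\bar Xa)\phi,\qquad\iota_{Q_-X}\tau=(Xb)\phi.
\end{equation}
The solutions $Y$ of $\ep_Y\sigma=0$ form a space of dimension at most $p-1$. Hence $\rk Q_+\le p$, and equality requires $da\ne0$. Moreover $da\ne0$ implies $\ep_Y\phi=0$ for all $Y\in\im Q_+$. Dually $\rk Q_-\le p'$, and $db\neq0$ implies $\iota_Y\phi=0$ for all $Y\in\im Q_-$.

Suppose $a\ne b$ at some point. Then both ranks are maximal, and $\phi$ is a volume form of $\im Q_+=\ker Q_-$. So $\R\phi=pb\,\phi$ and $s=pb+p'a$. Now \eqref{p2} gives $a=b=0$, a contradiction.

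Hence $a=b$. Put $Q=Q_\pm$. No $Y\ne0$ satisfies both $\ep_Y\phi=0$ and $\iota_Y\phi=0$, so $da=0$. By \eqref{p2}, $s=2(m+1)a$. Thus $s$ is locally constant and $Q$ is divergence-free. Take the divergence of \eqref{Q} and use \eqref{p1}. This gives
$$\sum\ep_{Qe_c}\iota_{Qe_c}\phi=0,\qquad\sum\iota_{Qe_c}\ep_{Qe_c}\phi=0.$$
Adding, $|Q|^2\phi=0$. So $ma=s=2(m+1)a$, and $\Ric=0$.
\end{proof}

\begin{lema}\label{flat}
If $g$ is Ricci flat, then $\phi$ is as in Theorem \ref{main1}\textup{(i)}. If moreover $M$ is compact, then $\phi$ is parallel.
\end{lema}
\begin{proof}
By Proposition \ref{prol}, $\tau$ and $\sigma$ are parallel. So $u=|\phi|^2$ is a Killing potential with parallel Hessian
$$\la\mathsf HX,Y\ra=\la\iota_X\tau,\iota_Y\tau\ra+\la\ep_Y\sigma,\ep_X\sigma\ra.$$
Locally $M=N\times C$, with $N$ tangent to $\ker\mathsf H$. On $C$ the $(1,0)$-field $\xi=\mathsf H^{-1}\mathrm{grad}^{1,0}u$ satisfies $\nabla_X\xi=X$ and $\nabla_{\bar X}\xi=0$. Hence $\phi-\iota_\xi\tau-\ep_\xi\sigma$ is parallel. The same computation gives the converse. The last claim follows by integrating \eqref{lap}.
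\end{proof}

\section{Classification of holomorphic twistor spinors}
\subsection{Homothetic foliations}
Consider a splitting $T^{1,0}M=\V\oplus\H$ into orthogonal subbundles, with $d=\rk\H\ge1$. Let $z>0$ be a Killing potential such that $\eta=\del\log z$ vanishes on $\H$. Assume that
\begin{equation}\label{fol}
\nabla_{\bar Y}X\in\V,\qquad\nabla_YX-\eta(X)Y\in\V\qquad\text{for all }X\in\Gamma(\V).
\end{equation}
Then $\V$ is holomorphic with totally geodesic leaves, and $g|_\H=z\,\pi^*g_B$ for a K\"ahler metric on the local leaf space $B$. Horizontal transport preserves $z$ and the K\"ahler structure of the leaves. By $d\omega=0$, the curvature of $\H$ is $\omega_B$ times the Killing field of $z$. So \eqref{fol} says that $M$ is locally $B\ltimes F$; see \cite{CN,NO}.

By \eqref{fol}, $\Hess\log z$ preserves $\H$ and equals $|\eta|^2$ on it. The Gauss equation for $\H\cong\pi^*TB$ reads
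\begin{equation}\label{gauss}
R(X,\bar Y)|_\H=R^B(X,\bar Y)-\la(\Hess\log z)X,Y\ra-|\eta|^2\la\cdot,Y\ra X^\H.
\end{equation}
Taking traces, $\Ric$ preserves the splitting and
\begin{equation}\label{ric}
\Ric|_\V=\Ric_F-d\,\Hess\log z,\qquad\Ric|_\H=z^{-1}\Ric_B-(d+1)|\eta|^2-\Delta_F\log z.
\end{equation}
The condition of interest to us is
\begin{equation}\label{rho}
\rho=(2p+2)\big(c\,\pi^*\omega_B-\ddb\log z\big).
\end{equation}
By \eqref{ric}, it holds whenever $\Ric_B=(d+1)c$ and $F$ solves \eqref{MA}.

Assume \eqref{rho}, and let $\ell\to B$ have curvature $c\,\omega_B$. Then $K_M^{-1/2}$ is locally isomorphic to $\pi^*\ell^{p+1}$ with its metric multiplied by $z^{p+1}$. Let $\nabla'$ be the pull-back connection on $\pi^*(\Lambda^{p,0}B\otimes\ell^{p+1})\subset\Sigma^p$. From \eqref{fol},
\begin{equation}\label{lift}
\nabla_Y\phi=\nabla'_Y\phi+\iota_Y(\eta\wedge\phi),\qquad\nabla_{\bar Y}\phi=\nabla'_{\bar Y}\phi.
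\end{equation}
So the forms on $B$ considered in section \ref{cone} pull back to holomorphic twistor spinors. This proves the converse statement in Theorem \ref{main1}(ii).

\subsection{The canonical foliation}
Let $\phi\ne0$ be a holomorphic twistor spinor. Put $\kappa=s/(2p+1)$ and $Q=\Ric-\kappa$. Here $\mu=0$, so \eqref{p2} gives $\nu=-\frac\kappa2\phi$. Proposition \ref{prol} becomes
\begin{equation}\label{hol}
\nabla_{\bar X}\tau=-\frac{\ep_{\Ric X}\phi}{2p+2},\qquad\iota_{QX}\phi=0,\qquad\iota_{QX}\tau=(X\kappa)\phi.
\end{equation}
Where $\phi\ne0$, define
$$\V=\{X:\iota_X\phi=0,\ \iota_X\tau\in\C\phi\}.$$
Since $(p+1)\tau=\del\phi$, these are holomorphic conditions in any holomorphic trivialisation of $K_M^{-1/2}$. So $\V$ has constant rank on the complement $M_1$ of a proper analytic subset. Put $\H=\V^\perp$, of rank $d\ge p$. Define $\eta$ by $\iota_X\tau=\eta(X)\phi$ on $\V$, and by $\eta=0$ on $\H$. By \eqref{hol}, $\im Q\subset\V$. Hence $\Ric=\kappa$ and $d\kappa=0$ on $\H$.

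\begin{pro}\label{loc}
On $M_1$ we have locally $\eta=\del\log z$ for a Killing potential $z$, and $c=z\big(|\eta|^2+\frac\kappa{2p+2}\big)$ is constant. Equations \eqref{fol} and \eqref{rho} hold, and $(M,\phi)$ is as in Theorem \ref{main1}\textup{(ii)}.
\end{pro}
\begin{proof}
Let $X\in\Gamma(\V)$. Differentiate $\iota_X\phi=0$ and $\iota_X\tau=\eta(X)\phi$ along $\bar Y$. This gives $\nabla_{\bar Y}X\in\V$ and
$$(\nabla_{\bar Y}\eta)(X)=-\frac{\la\Ric X,Y\ra}{2p+2}.$$
Differentiating along $Y$ gives
$$\iota_{\nabla_YX}\phi=\eta(X)\iota_Y\phi,\qquad\iota_{\nabla_YX}\tau=Y(\eta(X))\phi+\eta(X)\iota_Y\tau.$$
So \eqref{fol} holds, and $(\nabla_Y\eta)(X)=-\eta(Y)\eta(X)$. For $X\in\H$, \eqref{fol} gives $(\nabla_Y\eta)(X)=0$ and $(\nabla_{\bar Y}\eta)(X)=|\eta|^2\la X,Y\ra$.

Thus $\nabla^{1,0}\eta=-\eta\otimes\eta$, and $\nabla^{0,1}\eta$ is Hermitian. Therefore $\eta=\del\log z$ with $z$ a Killing potential. The formulas for $\nabla^{0,1}\eta$ amount to \eqref{rho}, with $c$ the function in the statement. Differentiating \eqref{rho} shows that $c$ is constant along $\V$. It is constant along $\H$ because $z$, $|\eta|^2$ and $\kappa$ are.

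The trace of \eqref{rho} over $\V$ is
$$\Delta_F\log z=-\frac{s-d\kappa}{2p+2}=q\Big(|\eta|^2-\frac cz\Big).$$
Together with \eqref{ric} this gives \eqref{MA} and $\Ric_B=(d+1)c$. Finally, \eqref{lift} shows that $\nabla'\phi$ vanishes along $\V$, and that $\nabla'_Y\phi=\iota_Y(\tau-\eta\wedge\phi)$. So $\phi$ descends to $B$, and section \ref{cone} applies.
\end{proof}
Proposition \ref{red}, Lemma \ref{flat} and Proposition \ref{loc} prove Theorem \ref{main1} for $m\ne2p$.

\subsection{Global classification}
\begin{pro}\label{glob}
Let $M$ be compact, with a non-parallel holomorphic twistor spinor in $\Sigma^p$. Then $m\ge2p+1$, and $\tilde M$ is as in Theorem \ref{main3}.
\end{pro}
\begin{proof}
Suppose first that $\eta\equiv0$. Then $\V$ is parallel, and by Lemma \ref{ext} we have $\tilde M=B\times F$ with $F$ Ricci flat. The constant $\kappa$ is positive, by integration of \eqref{lap}. So $c>0$, and \eqref{MA} gives $q=0$. Thus $B$ is compact, has dimension $2p+1$, and carries a real K\"ahlerian Killing spinor. By \cite{Mor} we are in case (i).

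Now let $\eta\not\equiv0$. By Lemma \ref{ext}, $z$ extends to a non-constant Killing potential $z\ge0$ on $\tilde M$. Deck transformations multiply $z$ and $c$ by the same factor. The definition of $c$ and the trace of \eqref{rho} give, where $z>0$,
\begin{equation}\label{z}
|\del z|^2=cz-\frac{\kappa z^2}{2p+2},\qquad\Delta\log z=(2p+1)|\eta|^2-\frac{qc}z.
\end{equation}
If $c=0$, then $|\eta|$ is bounded, so $z$ has no zeros. Integrating the second equation over $M$ then gives $\eta=0$. Hence $c\ne0$, and $z$ descends to $M$. If $z$ had no zeros, evaluation at its extrema would give $q=0$, and again $\eta=0$.

So $Z=\{z=0\}$ is non-empty. The first equation in \eqref{z} forces $c>0$, and we normalise $c=1$. It also shows that $\Hess z$ is an orthogonal projection along $Z$. By the second equation its rank is $2p+2-q=d+1$. Thus $z$ generates a circle action which rotates the normal bundle of $Z$ with weight one.

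By \eqref{gauss}, the curvature of $M$ restricted to $\H$ is $\K_B+\frac\kappa{2p+2}R_0$. Hence $|\K_B|_{g_B}\le Cz$ for some constant $C$. The left-hand side is constant along leaves. A generic orbit of the complexified circle action lies in a leaf, up to a discrete set, and tends to $Z$. Therefore $\K_B=0$, and $B$ is locally $\CP^d$.

For every Killing potential $f$ of $\CP^d$, the function $z\,\pi^*f$ is a Killing potential. By Lemma \ref{ext} these extend to $\tilde M$. They generate an action of $\mathrm U(d+1)$ which fixes the preimage of $Z$ and is standard on its normal spaces. The moment map is $z$ times a rank one projection. It extends $\pi$ to an equivariant map $\{z>0\}\to\CP^d$. The closure $F$ of a fibre is the fixed set of $\mathrm U(d)$, so it is smooth and contains the zero set of $z$ as a divisor. This is the description in (ii).

It remains to estimate $q$. At a critical point with $z>0$ we have $\Delta z=-q$. At a maximum this gives $q\ge1$, that is $d\le2p$. Consider the lowest positive critical level. Between it and $Z$ the circle acts freely, so all negative eigenvalues of $\Hess z$ on this level equal $-1$. There are therefore at least $q$ of them. Also $\Hess z$ vanishes on the $d$-dimensional $\mathrm U(d+1)$-orbit. Hence $m\ge d+q=2p+1$.
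\end{proof}

For the converse in Theorem \ref{main3}, note that near $Z$ the metric of $F$ has a potential $\Phi(|w|^2,\zeta)$, where $w$ is a linearising normal coordinate. The collapsed manifold has the same potential with $w\in\C^{d+1}$, so it is smooth. By \eqref{rho} its universal cover is spin. The bundle $\T_{\CP^d}$ is flat, and the spinors given by \eqref{lift} extend across $Z$ by Lemma \ref{ext}. This proves Theorem \ref{main3}, except for the assertion $m\ne2p$, which is Proposition \ref{midc} below.

\section{The Einstein set-up}
We prove Theorem \ref{main2}. Let $M$ be complete and simply connected with $\Ric=-(m+1)$, where $m=2p+1$. Then $\T=\T_M$ is Lorentzian. Imaginary K\"ahlerian Killing spinors are the parallel sections $\Psi$ of $\Lambda^{p+1}\T$.

\begin{lema}\label{ball}
Let $W\subset\T$ be a positive definite parallel subbundle of rank $k\ge1$. Then $W$ is flat, and $M$ is a ball bundle of rank $k$ of the form given in Theorem \ref{main2}\textup{(i)}.
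\end{lema}
\begin{proof}
Let $\e'$ be the component of $\e$ in $W$, and put $z=|\e'|^2$. From $\nabla_X\e'=0$ we get $\e'=-z\e-\del z$. So $z$ is a Killing potential with $|\del z|^2=z(1+z)$. The function $\operatorname{arcsinh}\sqrt z$ has gradient of constant length. By completeness, $N=\{z=0\}$ is non-empty and its normal exponential map is a diffeomorphism. The submanifold $N$ is complex and totally geodesic, with $\T_N=W^\perp|_N$ and conormal bundle $W\otimes\ell^{-1}$.

The curvature $\K=R+R_0$ of $\T$ preserves $W$ and $W^\perp$. By its K\"ahler symmetries it is the sum of a curvature tensor on $W$ and one on $W^\perp$. So $\Ric_N=-(n+1)$, and the normal bundle of $N$ has curvature $-\omega_N\otimes\mathrm{id}$. As $N$ is simply connected, the normal bundle is $\ell^{\oplus k}$.

Moreover $\K$ kills $\e$ and $\e'$, hence $\del z$. So the Jacobi equation along normal geodesics is that of $\CH^m$. Solving it gives
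$$\omega=(1+z)\omega_N+z\,\omega_{FS}+dz\wedge\theta,\qquad|\del z|^2=z(1+z),$$
where $\omega_{FS}$ lives on the projectivised fibre and $\theta$ is the angular form. This is the ball bundle metric, with $|v|^2=z/(1+z)$. Its fibres are totally geodesic copies of $\CH^k$. Their bundles $\T_{\CH^k}$ are flat and contain $W$. Hence the part of $\K$ on $W$ vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $\Psi\ne0$ be parallel.

\emph{Case 1: $\T$ has no parallel null line.} Let $W_0$ be a minimal parallel Lorentzian subbundle. It is irreducible, so its parallel endomorphisms are scalar. Put $W=W_0^\perp$ and $k=\rk W$. By Lemma \ref{square}, $\Psi$ can only have components of degree $0$ and $m+1-k$ in $W_0$. In both cases $k\ge p+1$. Lemma \ref{ball} gives (i).

\emph{Case 2: $\T$ has a parallel null line.} It is spanned by $\e+\eta$ with $|\eta|=1$. Parallelism means $\nabla_X\eta=-\eta(X)\eta$ and $\nabla_{\bar X}\eta=X^\flat$. So $\eta=\del\log z$ for a Killing potential $z=e^t$ with $\ddb t=\omega$. The line $\V$ dual to $\eta$ satisfies \eqref{fol}, and \eqref{ric} gives $\Ric_B=0$. As $|dt|$ is constant, $M=\mathbb R\times S$ with the metric in (ii).

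The null line is flat. Let $\mathbf n$ be a parallel section of it. Then $\mathbf n^\perp/\mathbf n=\pi^*\Lambda^{1,0}B$, with its Levi-Civita connection. Choose a null vector $\mathbf n'$ with $\la\mathbf n,\mathbf n'\ra=1$, and write
$$\Psi=\mathbf n'\wedge\psi_0+(\psi'+\mathbf n\wedge\mathbf n'\wedge\psi'')+\mathbf n\wedge\psi_1.$$
The first non-zero one of these three terms defines parallel forms on $B$. If it is $\psi_0$ or $\psi_1$, we have found a parallel $p$-form.

Otherwise $\psi'$ and $\psi''$ are parallel, of degrees $p+1$ and $p-1$, and not both zero. Then $\A_\Psi\mathbf n=-|\psi''|^2\mathbf n$. On $\mathbf n^\perp/\mathbf n$ the endomorphism $\A_\Psi+|\psi''|^2$ induces the non-zero semi-definite form
$$v\mapsto|v\lrcorner\psi'|^2+|v\wedge\psi''|^2.$$
So $\A_\Psi$ has a positive definite eigenbundle $W\subset\mathbf n^\perp$ on which this form is positive. By Lemma \ref{ball}, $W$ has a non-zero parallel section $v$. One of $v\lrcorner\psi'$ and $v\wedge\psi''$ is then a non-zero parallel $p$-form. This gives (ii).

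\emph{Converse.} Both metrics are complete, with $\rho=-(m+1)\omega$. In (i), the complement of $N$ is $\CP^{k-1}\ltimes F$ with $z=|v|^2/(1-|v|^2)$, and $\ddb\log z=\omega+\pi^*\omega_{FS}$. So \eqref{rho} holds with $c=1$. In (ii) it holds with $c=0$. By \eqref{lift}, the elements of $\Lambda^{p+1}\C^k$, respectively the parallel $p$-forms on $S$, give holomorphic twistor spinors. In (i) these extend across $N$ by Lemma \ref{ext}. By \eqref{hol} they are imaginary K\"ahlerian Killing spinors.
\end{proof}

\section{Twistor spinors in middle degree}
\subsection{Local structure}
Let $m=2p$. The link between this degree and CR geometry also appears in \cite{Lei}. Put
$$P=\frac1{m+2}\Big(\Ric-\frac s{2(m+1)}\Big),\qquad t=\frac{\del s}{2(m+1)(m+2)},\qquad\chi=\frac1{m+2}\Big(\R-\frac s2\Big)\phi.$$
Proposition \ref{prol} becomes
\begin{align*}
\nabla_{\bar X}\tau&=-\ep_{PX}\phi+\ep_X\chi,&\nabla_X\sigma&=-\iota_{PX}\phi-\iota_X\chi,\\
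\nabla_{\bar X}\chi&=\ep_{PX}\sigma-\overline{t(X)}\,\phi,&\nabla_X\chi&=-\iota_{PX}\tau+t(X)\phi.
\end{align*}
Consider the Lorentzian bundle $\TT=K_M^{-1/(m+2)}\otimes(\C\y\oplus\Lambda^{1,0}M\oplus\C\x)$, where $\x,\y$ are null and $\la\x,\y\ra=1$. It carries the unitary connection
\begin{align*}
\nabla_X\x&=0,&\nabla_X\vartheta&=\nabla^g_X\vartheta-\vartheta(X)\y-\vartheta(PX)\x,&\nabla_X\y&=t(X)\x,\\
\nabla_{\bar X}\x&=X^\flat,&\nabla_{\bar X}\vartheta&=\nabla^g_{\bar X}\vartheta,&\nabla_{\bar X}\y&=(PX)^\flat-\overline{t(X)}\x.
\end{align*}
Comparing components, $\phi$ is a twistor spinor if and only if
$$\Psi=\y\wedge\phi+\tau-\y\wedge\x\wedge\sigma-\x\wedge\chi$$
is parallel.

Pulled back to $S$ and restricted to the contact distribution, this is the CR tractor connection \cite{GG}. It therefore does not depend on the contact form. For a parallel self-adjoint endomorphism $\A$, the function $h_\A=\la\A\x,\x\ra$ is a Killing potential. Replacing $\theta$ by $\theta/h$ replaces $h_\A$ by $h_\A/h$.

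\begin{lema}\label{twist}
Let $\A\neq0$ be parallel and self-adjoint, and put $h=h_\A$. Consider the twist of $g$ by $h$ on $\{h>0\}$.
\begin{itemize}
\item[(i)] If $\A$ is the projection onto a positive definite subbundle $W$, the twist is locally $B_+\times B_-$ with $\Ric_{B_\pm}=\pm(d_\pm+1)$, where $d_\pm=\dim_\C B_\pm$. Along the contact distribution, $W=\T_{B_+}$ and $W^\perp=\T_{B_-}$.
\item[(ii)] If $\A=\la\cdot,\mathbf n\ra\mathbf n$ with $\mathbf n$ null, the twist is Ricci flat.
\end{itemize}
\end{lema}
\begin{proof}
By CR invariance we may assume $h=1$. Then $\nabla_X(\A\x)=0$ gives $\A\x=\y+r\x$. Differentiating along $\bar X$ gives $\A X^\flat\equiv(PX)^\flat+rX^\flat$ modulo $\x$, so $r$ is real. From $\la\A\x,\A\x\ra=2r$ we get $r=\frac12$ in (i) and $r=0$ in (ii). In both cases $\A$ preserves $\C\x\oplus\C\y$, and hence $\Lambda^{1,0}M$. In (ii) this gives $P=0$. In (i) it shows that $P+\frac12$ is a parallel projection, which yields the product and the Einstein constants. The components $\x_\pm=\frac12\x\pm\y$ of $\x$ play the role of $\pm\e$.
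\end{proof}
By Lemma \ref{square}, $\A_\Psi$ is not scalar. If it has at least two eigenvalues, it has a positive definite eigenbundle. Otherwise it is a scalar plus a non-zero nilpotent endomorphism, whose last non-zero power is $\pm\la\cdot,\mathbf n\ra\mathbf n$. So Lemma \ref{twist} applies, with $h>0$ on a dense open set. This completes the proof of Theorem \ref{main1}.

\subsection{The compact case}
The Reeb field $\xi$ of $\theta$ is an infinitesimal CR automorphism. By \cite{Cap}, its action on $\TT$ differs from $\nabla_\xi$ by a constant imaginary multiple of a trace-free self-adjoint endomorphism $\B$ with $h_\B=1$. Moreover $\nabla\B$ is a multiple of the CR curvature contracted with $\xi$. This curvature kills $\x$, so $\B\x\in\C\x\oplus\C\y$. By Reeb invariance, $\B$ kills $\Psi$ and commutes with all parallel endomorphisms defined on $M$.

In the situation of Lemma \ref{twist}(i), the CR curvature is $\K_{B_+}\oplus\K_{B_-}$. Hence the mean eigenvalues $b_+$ and $b_-$ of $\B$ on $W$ and $W^\perp$ are constant. The functions $f_\pm=\la\B\x_\pm,\x_\pm\ra/\la\x_\pm,\x_\pm\ra$ are defined on the connected set $\{h>0\}\subset M$. Differentiating twice shows that they are Killing potentials on $B_\pm$, with
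\begin{equation}\label{f}
\frac1h=f_+-f_-,\qquad\Hess f_\pm=\pm(\B-f_\pm),\qquad\Delta f_\pm=\pm(d_\pm+1)(b_\pm-f_\pm).
\end{equation}

\begin{pro}\label{midc}
If $M$ is compact and $m=2p$, every twistor spinor in $\Sigma^p$ is parallel.
\end{pro}
\begin{proof}
Let $\Psi\ne0$. By Lemma \ref{flat} it suffices to show that $g$ is Ricci flat. Split $\TT=W_0\oplus W_1\oplus\dots\oplus W_k$ orthogonally into parallel subbundles over $M$. We take $W_1,\dots,W_k$ positive definite and irreducible, and $W_0$ without positive definite parallel subbundles.

\emph{Step 1: the case $k=0$.} Then Lemma \ref{twist}(ii) applies. The function $h$ has no zeros. Indeed, at a zero $\mathbf n$ would be proportional to $\x$, whereas $\B$ preserves $\C\mathbf n$ and $\la\B\x,\x\ra=1$. Now $1/h$ is a Killing potential for a Ricci flat metric, so its Laplacian is constant. By the maximum principle $h$ is constant, and $g$ is Ricci flat. From now on $k\ge1$.

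\emph{Step 2: reduction to the positive part.} Let $W$ be a positive definite parallel subbundle, with function $h$. Let $\mathcal M$ be the set where $h$ is maximal, and let $\A$ be a parallel self-adjoint endomorphism of $W^\perp$. The function $h_\A/h$ lives on $B_-$, so it is invariant under the Killing field of $h$. A maximum point of its restriction to $\mathcal M$ is therefore a critical point. At such a point \emph{the negative vector $\x_-$ is an eigenvector of $\A$}.

Take $W=W_0^\perp$. Then every such $\A$ is diagonalisable with real eigenvalues, hence scalar. By Lemma \ref{square}, $\Psi$ only has components of zero or top degree in $W_0$. Using conjugation and passing to a component, we may assume $\Psi\in\bigotimes_{i\ge1}\Lambda^{j_i}W_i$. Let $b_i$ be the mean eigenvalue of $\B$ on $W_i$. The diagonal blocks of $\A_\Psi$ are scalar, so $\la\B\Psi,\Psi\ra=0$ gives
\begin{equation}\label{sum}
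\sum j_ib_i=0.
\end{equation}

\emph{Step 3: each $W_i$ is flat.} Take $W=W_i$ and $h=h_i$. Suppose that $h$ has no zeros. The maximum principle shows that every Killing potential on $B_-$ which is globally defined on $M$ is constant. This applies to $f_-$, so $f_-=b_-$. It would also apply to the non-constant function $h_j/h_i$ for $j\neq i$, so $k=1$. At a minimum of $f_+$, \eqref{f} gives $b_+\ge f_+>b_-$. As $\B$ is trace-free, $b_1=b_+>0$, which contradicts \eqref{sum}. Hence every $h_i$ has zeros.

Suppose now $\K_{B_+}\not\equiv0$. The Bochner tensor is CR invariant, so $|\K_{B_+}|\le Ch$. Thus $|\K_{B_+}|$ attains its maximum on a compact subset of $\{h>0\}$, which is a union of local $B_-$-slices. The maximum principle on this subset gives $f_-=b_-$ there, and hence everywhere. But $f_+$ is bounded, because $W$ is positive definite. By \eqref{f}, $h$ would have no zeros. So $\K_{B_+}=0$. Therefore $\B$ is parallel on $W_i$, and equals $b_i$ there.

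\emph{Step 4: integrality.} Take $W=W_j$, so that $f_+=b_j$. At a zero of $h=h_j$, the Hessian of $h$ is an orthogonal projection. So $h$ generates a circle action of period $2\pi$, and $\Hess h$ has integer eigenvalues along $\mathcal M$.

Let $i\ne j$, and apply Step 2 to the projection onto $W_i$. A negative eigenvector of this projection lies in its kernel, so $h_i=0$ on $\mathcal M$. Hence, along $\mathcal M$, the bundle $W_i$ is part of the cotangent bundle of $B_-$. By \eqref{f}, the Hessian of $h$ with respect to $g$ equals $-\big(1+(b_i-b_j)h\big)$ in the corresponding directions. This integer is at most zero. It is not zero, since otherwise these directions would be tangent to $\mathcal M$, while $\Hess h_i$ is positive on them. So $b_i\ge b_j$.

By symmetry all $b_i$ are equal, and by \eqref{sum} they vanish. Thus $\B\x\in W_0$ and $(\B\x)\lrcorner\Psi=0$, which implies $\sigma=0$. So $\Psi$ defines a non-zero holomorphic twistor spinor of degree $m/2$. By Proposition \ref{glob} it is parallel, and $g$ is Ricci flat by \eqref{contr}.
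\end{proof}
This completes the proof of Theorem \ref{main3}.

\section{Twistor spinors on Calabi type manifolds}\label{ex}
We prove Theorem \ref{main4} by solving \eqref{MA} with $q=2$ and $c=1$. Put $n=m-2p-1\ge2$. Let $N$ be a smooth hypersurface of degree $n+4$ in $\CP^{n+1}$, and let $L=\mathcal O(1)|_N$. Then $N$ is simply connected and $K_N=L^2$. By the theorem of Aubin and Yau, $L$ has a metric whose curvature $\omega_N$ is K\"ahler with $\rho_N=-2\omega_N$.

On $F=\mathbb P(\mathcal O\oplus L\oplus L)$ consider the Calabi type metrics
$$\omega_F=(1-z)\omega_{FS}+(z+a)\omega_N+dz\wedge\theta,\qquad d\theta=\omega_N-\omega_{FS},\qquad|\del z|^2=\Theta(z).$$
Here $0\le z\le1$, $a>0$, and $\omega_{FS}$ is the Fubini-Study form of $\CP^1$. Such a metric is smooth on $F$ provided $\Theta$ is smooth on $[0,1]$, positive in the interior, and satisfies
$$\Theta(0)=\Theta(1)=0,\qquad\Theta'(0)=1,\qquad\Theta'(1)=-1;$$
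see \cite{ACGT}. Put $V=(1-z)(z+a)^n$. The standard formulas for this Ansatz are
$$\rho_F=-2\,d\theta-\ddb\log(V\Theta),\qquad\Delta z=\frac{(V\Theta)'}V,\qquad\ddb f(z)=d(\Theta f'\theta).$$
So both equations in \eqref{MA} follow from $(V\Theta z^{-3})'=-2Vz^{-3}$. We take
$$\Theta(z)=\frac{2z^3}{V(z)}\int_z^1\frac{V(t)}{t^3}\,dt.$$
This function is positive on $(0,1)$ and satisfies the boundary conditions. It is smooth at $0$ exactly when the integral has no logarithmic term. This means $V''(0)=0$, that is $a=(n-1)/2$.

Apply Theorem \ref{main3}(ii) with $d=2p-1$. We obtain a K\"ahler metric on the simply connected spin manifold
$$M=\mathbb P\big(\mathcal O^{\oplus2p}\oplus L^{\oplus2}\big)\longrightarrow N.$$
It has complex dimension $m$ and carries at least $\binom{2p}{p+1}$ independent twistor spinors in $\Sigma^p$. By \eqref{z}, its scalar curvature is
$$4(p+1)(2p+1)\,\frac{z-\Theta(z)}{z^2}.$$
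This is constant only if $\Theta=z(1-z)$, which solves the differential equation only for $n=0$. The proof of Theorem \ref{main4} is complete.

For instance, $n=2$ gives
$$\Theta=\frac{z(1-z)(1+8z)}{(1+2z)^2},\qquad\frac{z-\Theta}{z^2}=\frac{3(4z-1)}{(1+2z)^2},$$
so that the scalar curvature changes sign.

\end{document}
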